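\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\st}{\mathrm{st}}
\newcommand{\fa}{\forall^{\st}}
\newcommand{\ex}{\exists^{\st}}
\newcommand{\epa}{\textup{\textsf{E-PA}}^{\omega}}
\newcommand{\epast}{\textup{\textsf{E-PA}}^{\omega}_{\st}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\HAC}{\mathsf{HAC}_{\mathrm{int}}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\tup}{\underline}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cE}{\mathcal{E}}
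\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Transfer with parameters in nonstandard arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van den Berg and Sanders showed that \emph{Transfer} without parameters can be
added conservatively to nonstandard Peano arithmetic in all finite types,
whereas full \emph{Transfer} cannot. We determine what happens in between.
\emph{Transfer} with numerical parameters, for arbitrary internal formulas, is
conservative for all second-order sentences, and for all sentences if the
transferred quantifier has degree at most one. Both results are optimal.
\emph{Transfer} with parameters of degree $n$ has exactly the strength of
$(n+1)$-th order arithmetic, and full \emph{Transfer} amounts to the axiom of
choice. Finally, full \emph{Transfer} is conservative once Herbrandized choice
is omitted.
\end{abstract}

\maketitle

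\section{Introduction}\label{intro}
Nelson's internal set theory (\cite{nelson}) develops Nonstandard Analysis from
axioms for a predicate `$\st(x)$', meaning that $x$ is standard. Van den Berg,
Briseid, and Safarik carried this approach over to $\epa$, Peano arithmetic in
all finite types (\cite{bbs}). Their system, here called $\PP$, contains
\emph{Idealization} and a Herbrandized choice axiom $\HAC$, and it is
conservative over $\epa$. It does not contain \emph{Transfer}, which we write
in existential form:
\begin{equation}\tag{$\TP$}
(\fa\tup x)\big[(\exists\tup y)\varphi(\tup x,\tup y)\to
(\ex\tup y)\varphi(\tup x,\tup y)\big].
\end{equation}
Here $\varphi$ does not mention `st' and all its free variables are displayed.
We call $\tup x$ the \emph{parameters} and $\tup y$ the \emph{transferred
variables}.

\medskip

The conjecture from \cite{bbs} that $\PP+\TP$ is still conservative was refuted
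in \cite{fega} and \cite[\S3.1]{bs}. The best positive result known to us is
the main theorem of van den Berg and Sanders (\cite[\S3.2]{bs}): conservativity
holds if there are no parameters at all. They present this as a partial answer
to Avigad's question (\cite{avigad}) of how much \emph{Transfer} can be added
conservatively.

\medskip

We answer this question for $\PP$ at every type level. Let $\TP(m,k)$ be $\TP$
for parameters of degree $\leq m$ and transferred variables of degree $\leq k$,
with \emph{no} restriction on the formula $\varphi$. We allow $m,k=\omega$, and
$m=-1$ means that there are no parameters. Thus \cite{bs} deals with
$\TP(-1,\omega)$. In Section~\ref{cons}, we show that \emph{numerical}
parameters can be admitted:
\begin{itemize}
\item $\PP+\TP(0,1)$ is conservative over $\epa$ (Theorem~\ref{full}).
\item $\PP+\TP(0,\omega)$, which contains the system of \cite{bs}, is
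conservative over $\epa$ for all second-order sentences, and hence over $\PA$
(Theorem~\ref{second}).
\end{itemize}
The restriction on sentences in the second item cannot be avoided. In fact,
$\PP+\TP(m,k)$ is conservative over $\epa$ \emph{if and only if} either $m=-1$,
or $m=0$ and $k\leq1$ (Corollary~\ref{class}).

\medskip

In Section~\ref{strength}, we measure what the remaining parameters add. The
system $\PP+\TP(n,\omega)$ has the same arithmetical theorems as $(n+1)$-th
order arithmetic, and for $n=1$ its second-order theorems are exactly those of
second-order arithmetic with dependent choice (Theorem~\ref{hier}). We also
obtain two correct versions of the conjecture from \cite{bbs}: the internal
theorems of $\PP+\TP$ are those of $\epa$ with the axiom of choice
(Theorem~\ref{choice}), and without $\HAC$, full \emph{Transfer} is
conservative over $\epa$ itself (Theorem~\ref{nohac}). Comparable calibrations
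for \emph{Saturation} may be found in \cite{hk,sat}.

\section{Preliminaries}
\subsection{Nonstandard Peano arithmetic}
We use the system $\epa$ of \cite[\S3.3]{kohl}. It has induction for all
formulas and the axiom of extensionality. Only equality of numbers is
primitive; at higher types equality is defined pointwise. The constants are
$0$, $S$, and the combinators and recursors, which satisfy
\[
\Pi ab=a,\quad \Sigma abc=ac(bc),\quad R0uv=u,\quad R(i+1)uv=v(Riuv)i.
\]
The hereditarily effective operations $\mathsf{HEO}$ form a model of $\epa$,
and $\epa$ is conservative over $\PA$ (see \cite{troelstra}).

\begin{nota}[Types and coding]
We put $\deg(0)=0$ and $\deg(\rho\to\sigma)=\max(\deg\rho+1,\deg\sigma)$, and
write $j+1$ for the pure type $j\to0$. A tuple of objects of degree $\leq j$
can be coded by one object of type $j$, with closed terms for coding and
decoding (see \cite[\S1.8]{troelstra}). For this reason we need no simultaneous
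recursors. Finite sequences of objects of type $\sigma$ are coded by objects of
type $\sigma$, and `$x\in z$' says that $x$ is an entry of $z$. A set of types
is \emph{closed} if it contains $\rho$ and $\sigma$ whenever it contains
$\rho\to\sigma$.
\end{nota}

A formula is \emph{internal} if `st' does not occur in it. The letters
$\varphi,\psi,\chi,\theta$ always denote internal formulas. The system $\epast$
extends $\epa$ by the following axioms: closed terms are standard; standardness
is preserved by equality and application; numbers below a standard number are
standard; and \emph{external induction}, i.e.\ induction over the standard
numbers for arbitrary formulas. The system $\PP$ is $\epast$ together with
\begin{gather}
(\fa z)(\exists x)(\forall y\in z)\varphi(x,y)\to
(\exists x)(\fa y)\varphi(x,y),\tag{$\I$}\\
(\fa x)(\ex y)\varphi(x,y)\to(\ex Y)(\fa x)(\exists y\in Yx)\varphi(x,y),
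\tag{$\HAC$}
\end{gather}
where $\varphi$ may have arbitrary parameters. We need one fact about $\PP$, a
special case of \cite[Theorem 7.7]{bbs}.

\begin{thm}[Term extraction]\label{extract}
If $\PP\vdash(\fa x)(\ex y)\psi(x,y)$, then there is a closed term $t$ such
that $\epa\vdash(\forall x)(\exists y\in tx)\psi(x,y)$.
\end{thm}

\subsection{Higher-order arithmetic and set theory}
Let $\Z_{n+1}$ be $(n+1)$-th order arithmetic, with full comprehension and
without choice; in particular $\Z_1=\PA$. We identify sets with characteristic
functionals, so formulas of $\Z_{n+1}$ become internal formulas whose variables
all have degree $\leq n$. The scheme of dependent choice is
\begin{equation}\tag{$\DC$}
(\forall f^1)(\exists g^1)\varphi(f,g)\to(\forall f^1)(\exists h^{0\to1})
\big[h0=f\wedge(\forall i)\varphi(hi,h(i+1))\big]
\end{equation}
for second-order $\varphi$ with parameters. For $n\geq1$, let $\ZF^-_n$ be
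$\ZF$ with Collection and without Power Set, plus the existence of
$\mathcal P^{n-1}(\omega)$. The following results are known, and are used only
for Theorem~\ref{hier}.

\begin{thm}\label{sets}\leavevmode
\begin{enumerate}
\item[(a)] $\Z_2+\DC$ interprets $\ZF^-_1$ plus `every set is countable' plus
dependent choice for definable relations. The interpretation preserves
second-order sentences up to provable equivalence.
\item[(b)] For $n\geq1$, $\Z_{n+1}$ interprets $\ZF^-_n$ with a definable
well-ordering of the universe. The interpretation preserves arithmetical
sentences up to provable equivalence.
\end{enumerate}
\end{thm}
Part (a) is the interpretation of sets as well-founded trees, under which
dependent choice for sets becomes $\DC$ (see \cite[\S VII.3]{simpson} and
\cite{kl}). Part (b) combines trees with constructibility. It is folklore;
proofs appear in \cite{kl} for $n=1$ and in \cite{mclarty} in general.

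\section{Transfer and conservativity}\label{cons}
In this section, we determine for which $m$ and $k$ the scheme $\TP(m,k)$ is
conservative.

\subsection{Eliminating Transfer}
It is remarked in \cite[\S3.2]{bs} that interpreting \emph{Transfer} with
parameters calls for a Skolem function. For internal conclusions, less is
needed: the Skolem function only has to be correct at finitely many points,
which a closed term computes from the function itself.

\begin{lem}\label{elim}
Let $0\leq m,k<\omega$, and let $\theta$ be an internal sentence provable in
$\PP+\TP(m,k)$. There are a formula $\psi(x^m,y^k)$ without further free
variables and a closed term $t$ such that $\epa$ proves
\begin{equation}\label{two}
(\forall x)(\exists y)\psi(x,y)\quad\text{and}\quad
\big[(\exists Y^{m\to k})(\forall x\in tY)\psi(x,Yx)\big]\to\theta.
\end{equation}
\end{lem}
\begin{proof}
Let $\varphi_i(\tup x_i,\tup y_i)$ for $i\leq r$ be the formulas to which
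\emph{Transfer} is applied, with their variables renamed apart. Let $x^m$ code
all the $\tup x_i$, let $y^k$ code all the $\tup y_i$, and put
\[
\psi(x,y):\equiv\textstyle\bigwedge_{i\leq r}
\big[(\exists\tup z)\varphi_i(\tup x_i,\tup z)\to\varphi_i(\tup x_i,\tup y_i)\big].
\]
Classical logic gives $(\forall x)(\exists y)\psi(x,y)$. Since coding and
decoding preserve standardness, $(\ex Y)(\fa x)\psi(x,Yx)$ implies all the
instances of \emph{Transfer} in question. Hence $\PP$ proves
$(\fa Y)(\ex x)[\psi(x,Yx)\to\theta]$. Theorem~\ref{extract} yields $t$ such
that $\epa$ proves $(\forall Y)(\exists x\in tY)[\psi(x,Yx)\to\theta]$, which
gives the second formula in \eqref{two}.
\end{proof}
Any proof from $\TP(m,\omega)$ is a proof from some $\TP(m,k)$ with $k$ finite,
so the lemma also applies to such proofs.

\subsection{Numerical parameters}\label{num}
For $m=0$, the antecedent in \eqref{two} asks for a $Y$ that is correct up to a
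bound $FY$. Spector solved problems of this kind by bar recursion
(\cite{spector}), which is not available in $\epa$. We use the continuity of
the term $F$ instead. The next two lemmas adapt the continuity proofs for
G\"odel's $T$ by logical relations (\cite{cj,escardo}) to sequences constrained
by an arbitrary formula; see \cite{schwicht} for a related closure theorem.

\medskip

We work in $\epa$. Fix a pure type $k$, put $\Omega:=0\to k$, and fix a formula
$\chi(x^0,y^k)$ such that $(\forall x)(\exists y)\chi(x,y)$. A \emph{condition}
of length $l$ is a pair $p=(Z^\Omega,l^0)$ with $(\forall x<l)\chi(x,Zx)$. We
write $Y\in[p]$ for $(\forall x<l)(Yx=Zx)$. A condition $(Z',l')$
\emph{extends} $p$ if $l'\geq l$ and $Z'\in[p]$. Let $U$ be a closed term such
that $UZly$ is $Z$ with its value at $l$ changed to $y$. Using $U$ and
induction, every condition has extensions of every greater length.

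\begin{defi}
Put $f\cdot a:=\lambda Y^\Omega.fY(aY)$ and $\check c:=\lambda Y^\Omega.c$. For
each type $\rho$, we define a formula $C_\rho$ about objects of type
$\Omega\to\rho$:
\begin{align*}
C_0(a)&:\equiv\text{every condition has an extension $q$ with $a$ constant on $[q]$},\\
C_{\rho\to\sigma}(f)&:\equiv(\forall a)\big[C_\rho(a)\to C_\sigma(f\cdot a)\big].
\end{align*}
An object $c^\rho$ is \emph{good} if $C_\rho(\check c)$.
\end{defi}

\begin{lem}\label{good}
If $c$ and $d$ are good, so is $cd$. All objects of degree $\leq1$ and all
closed terms are good.
\end{lem}
\begin{proof}
The first claim holds as $\check c\cdot\check d=\lambda Y.cd$. For objects of
degree $\leq1$, including $0$ and $S$, note that finitely many functionals
satisfying $C_0$ can be made constant one after another. The combinators are
good because $\check\Pi\cdot a\cdot b=a$ and
$\check\Sigma\cdot a\cdot b\cdot c=(a\cdot c)\cdot(b\cdot c)$. For the
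recursors, we first show by induction on the type $\rho$ that
\begin{equation}\label{glue}
\big[C_0(a)\wedge(\forall i^0)C_\rho(gi)\big]\to C_\rho\big(\lambda Y.g(aY)Y\big).
\end{equation}
For $\rho=0$, extend a given condition until $a$ has a constant value $i$, and
then until $gi$ is constant. For $\rho=\sigma\to\tau$ and $b$ with
$C_\sigma(b)$, apply the induction hypothesis for $\tau$ to
$\lambda i.(gi\cdot b)$.

Now let $a,u,v$ satisfy $C$ at the argument types of $R$, and put
$g:=\lambda i\lambda Y.Ri(uY)(vY)$. Then $g0=u$ and
$g(i+1)=v\cdot gi\cdot\check\imath$. By induction on $i$, which is available
for the formula $C_\rho$, we have $C_\rho(gi)$ for all $i$. As
$\check R\cdot a\cdot u\cdot v=\lambda Y.g(aY)Y$, \eqref{glue} shows that $R$
is good.
\end{proof}

\begin{lem}\label{key}
Suppose that $\chi(x,y)$ implies that $y$ is good. For every good
$F^{\Omega\to0}$, there is a condition $p=(Z,l)$ such that $FY<l$ for all
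$Y\in[p]$.
\end{lem}
\begin{proof}
We claim that $\mathrm{id}:=\lambda Y.Y$ satisfies $C_\Omega$. Assume $C_0(a)$
and $C_{k-1}(b)$, where $b$ is to be omitted if $k=0$. Any condition has an
extension $q=(Z,l)$ such that $a$ has a constant value $i<l$ on $[q]$. Since
$\chi(i,Zi)$, the object $c:=Zi$ is good. On $[q]$, the functional
$\mathrm{id}\cdot a\cdot b$ agrees with $\check c\cdot b$, and the latter is
constant on some extension of $q$. This proves the claim.

It follows that $F=\check F\cdot\mathrm{id}$ satisfies $C_0$. Take a condition
on which $F$ has a constant value $j$, and extend it to a length above $j$.
\end{proof}

\begin{thm}\label{full}
The system $\PP+\TP(0,1)$ is conservative over $\epa$.
\end{thm}
\begin{proof}
Let $\theta$ be an internal theorem, take $\psi$ and $t$ from
Lemma~\ref{elim}, and let the closed term $F$ compute the maximum of $tY$.
Apply Lemma~\ref{key} in $\epa$ with $k=1$ and $\chi:\equiv\psi$; its
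hypotheses hold by Lemma~\ref{good}. The resulting $Z$ satisfies
$(\forall x\leq FZ)\psi(x,Zx)$, and \eqref{two} yields $\theta$.
\end{proof}

At higher types, the witnesses for $\psi$ need not be good. We deal with this
by passing to an inner model which contains all objects of degree $\leq1$ and
only good objects.

\begin{thm}\label{second}
The system $\PP+\TP(0,\omega)$ is conservative over $\epa$ for prenex sentences
whose universal quantifiers have degree $\leq1$. In particular, it is
conservative for all second-order sentences.
\end{thm}
\begin{proof}
Let $\theta$ be such a sentence, provable in $\PP+\TP(0,k)$, and take
$\psi,t,F$ as in the previous proof. Fix derivations in $\epa$ of
\begin{equation}\label{twoF}
(\forall x)(\exists y)\psi(x,y)\quad\text{and}\quad
\big[(\exists Y)(\forall x\leq FY)\psi(x,Yx)\big]\to\theta.
\end{equation}
Let $\Theta$ be a finite closed set of types containing the types of all
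subterms of $U$ and of the terms in these derivations. We argue in $\epa$, and
all objects of the inner model will have types in $\Theta$.

\medskip

First of all, we define the inner model. A \emph{generator} is an object of
degree $\leq1$, a zero functional, or one of the finitely many constants with
type in $\Theta$. Let $H_\rho(c)$ say that there are $N$ and sequences
$s_\sigma^{0\to\sigma}$, one for each $\sigma\in\Theta$, such that $s_\rho N=c$
and the following holds: for $i\leq N$, each $s_\sigma i$ is a generator or
equals $s_{\tau\to\sigma}j(s_\tau j')$ for some $j,j'<i$ and some
$\tau\to\sigma\in\Theta$. Concatenating such sequences shows that $H$ is closed
under application. By induction on $i$, any definable property which holds of
the generators and is preserved by application holds throughout $H$. Write
$\varphi^H$ for $\varphi$ with its quantifiers restricted to $H$.

\medskip

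Secondly, the axioms in our derivations hold in $H$. This is clear for
induction and for the universal axioms. For extensionality, define $\sim$ on
$H$ to be equality at type $0$, and put
\begin{equation}\label{per}
f\sim g\ :\equiv\ \text{$fa\sim gb$ whenever $a\sim b$}
\end{equation}
at function types, with $a,b$ ranging over $H$. By induction on types, $\sim$
is symmetric and transitive. Every generator $c$ satisfies $c\sim c$; for $R$
one proves $Riuv\sim Riu'v'$ by induction on $i$, given $u\sim u'$ and
$v\sim v'$. Application preserves this property, so $\sim$ is reflexive.
Therefore $f\sim g$ holds if and only if $fa\sim ga$ for all $a$ in $H$. By
induction on types, $f\sim g$ is thus equivalent to $(f=g)^H$, and
extensionality in $H$ is the statement $c\sim c$. We conclude that both
formulas in \eqref{twoF} hold in $H$.

\medskip

Finally, put $\chi(x,y):\equiv H_k(y)\wedge\psi^H(x,y)$. We have
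$(\forall x)(\exists y)\chi(x,y)$ by the first formula in \eqref{twoF}. With
respect to this $\chi$, every element of $H$ is good by Lemma~\ref{good}. Hence
Lemma~\ref{key} applies to $F$ and provides $p=(Z,l)$. The objects $Zx$ for
$x<l$ lie in $H$. Starting from the zero functional and applying $U$
repeatedly, induction up to $l$ gives some $Y\in[p]$ which lies in $H$. Then
$FY<l$, so $(\forall x\leq FY)\psi^H(x,Yx)$, and the second formula in
\eqref{twoF} yields $\theta^H$. The universal quantifiers of $\theta$ are
unaffected by the restriction to $H$, so $\theta$ follows.
\end{proof}

By the deduction theorem, Theorem~\ref{full} remains true if we add the same
internal axioms to both systems, for instance quantifier-free choice. The same
holds for Theorem~\ref{second} with second-order axioms.

\subsection{The limits of conservativity}
We now show that the previous two theorems are optimal. Let $T$ be Kleene's
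predicate, so that $T(e,e,s)$ holds for at most one $s$, and consider
\begin{gather}
(\forall F^2)(\exists f^1)(\forall e\leq Ff)(\forall s)
\big[T(e,e,s)\to s\leq fe\big],\label{nci}\\
(\exists\mu^2)(\forall g^1)\big[(\exists i)(gi=0)\to g(\mu g)=0\big].
\tag{$\mu^2$}
\end{gather}
Sentence \eqref{nci} is a no-counterexample version of the existence of the
Turing jump. The second part of the next proof is a form of Grilliot's trick
(see \cite{grilliot}).

\begin{thm}\label{sharp}\leavevmode
\begin{enumerate}
\item[(a)] $\PP+\TP(0,2)$ proves \eqref{nci}, while $\epa$ does not.
\item[(b)] $\PP+\TP(1,0)$ proves $(\mu^2)$, and hence the consistency of $\PA$.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), \emph{Transfer} with parameter $e$ shows that for standard $e$, any
$s$ with $T(e,e,s)$ is standard. Applying $\HAC$ and taking maxima, we find a
standard $f$ with $(\fa e)(\forall s)[T(e,e,s)\to s\leq fe]$. If $F$ is
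standard, so is every $e\leq Ff$. Thus \eqref{nci} holds for standard $F$, and
parameter-free \emph{Transfer} gives it for all $F$.

On the other hand, for every recursive $f$ there is a pair $(e,s)$ with
$T(e,e,s)$ and $s>fe$, as the halting problem is undecidable. Let $Ff$ be the
first component of the least such pair. Then $F$ is an effective operation
which refutes \eqref{nci} in $\mathsf{HEO}$.

\medskip

For (b), \emph{Transfer} and $\HAC$ provide a standard $\nu^2$ such that every
standard $g^1$ with a zero has a zero $\leq\nu g$. Let $f_i$ take the value $0$
at $i$ and $1$ elsewhere. Then $\nu f_i\geq i$ for standard $i$. Since
$\lambda i.\nu f_i$ is a standard parameter of degree $1$, \emph{Transfer}
gives $\nu f_i\geq i$ for all $i$. For arbitrary $g$, let $g'i$ be $0$ if $i$
is the least zero of $g$, and $1$ otherwise. If $g$ has least zero $i$, then
$g'=f_i$, and so $\nu g'\geq i$ by extensionality. A search up to $\nu g'$ now
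defines $\mu$. Finally, $\epa+(\mu^2)$ contains arithmetical comprehension and
full second-order induction, and these prove the consistency of $\PA$.
\end{proof}

Combining the above with the case $m=-1$ from \cite{bs}, we obtain the
following classification.

\begin{cor}\label{class}
Let $-1\leq m\leq\omega$ and $0\leq k\leq\omega$. The system $\PP+\TP(m,k)$ is
conservative over $\epa$ if and only if either $m=-1$, or $m=0$ and $k\leq1$.
It is conservative for second-order sentences if and only if $m\leq0$, and
likewise for arithmetical sentences.
\end{cor}

\begin{rem}
The proof of \eqref{nci} uses one instance of $\TP(0,0)$ and one of
$\TP(-1,2)$. Each of these schemes is conservative but their union is not, so
\emph{Transfer} has no largest conservative fragment over $\PP$.

The derivation of $(\mu^2)$ uses only \emph{Transfer} for $\Pi^0_1$-formulas,
$\HAC$, and bounded search. Hence the equivalence of this fragment with
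$(\mu^2)$, obtained in \cite[\S4.2.2]{bs} from an additional axiom
$(\kappa^3)$, holds without that axiom. This answers the question posed there
about weakening the base theory.
\end{rem}

\section{The strength of Transfer}\label{strength}
In this section, we identify the strength of $\TP(n,\omega)$ for every
$n\leq\omega$, and show that it derives from the interaction with $\HAC$.

\subsection{Comprehension and choice}
All our lower bounds come from the following lemma, whose proof does not use
$\I$.

\begin{lem}\label{skolem}
Let $0\leq n\leq\omega$, and let all variables of $\varphi$, free or bound,
have degree $\leq n$. With all free variables displayed, $\PP+\TP(n,n)$ proves
\begin{enumerate}
\item[(a)] $(\ex K)(\fa\tup x)[K\tup x=0\leftrightarrow\varphi(\tup x)]$,
\item[(b)] $(\ex G)(\fa\tup x)[(\exists y)\varphi(\tup x,y)\to
\varphi(\tup x,G\tup x)]$.
\end{enumerate}
\end{lem}
\begin{proof}
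We use induction on $\varphi$. Part (a) is clear for atomic formulas and is
preserved by propositional connectives. Let $K$ be as in (a) for
$\varphi(\tup x,y)$. By \emph{Transfer} and $\HAC$, there is a standard $Y$
such that for standard $\tup x$, the sequence $Y\tup x$ contains a witness for
$(\exists y)\varphi(\tup x,y)$ if there is one. Its entries are standard, so
$K$ is correct on them. Let $G\tup x$ be the first entry $y$ with
$K\tup xy=0$, or the zero functional if there is none. This gives (b), and
$\lambda\tup x.K\tup x(G\tup x)$ gives (a) for $(\exists y)\varphi(\tup x,y)$.
\end{proof}

Let $\AC$ be the scheme
$(\forall x)(\exists y)\varphi(x,y)\to(\exists G)(\forall x)\varphi(x,Gx)$ for
all types and all internal $\varphi$ with parameters.

\begin{thm}\label{choice}
The systems $\PP+\TP$ and $\epa+\AC$ have the same internal theorems.
\end{thm}
\begin{proof}
Assume $(\forall x)(\exists y)\varphi(\tup z,x,y)$ with $\tup z$ standard.
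Lemma~\ref{skolem}(b) gives a standard $G$ with
$(\fa x)\varphi(\tup z,x,G\tup zx)$. Applying \emph{Transfer} first to $x$ and
then to $\tup z$ yields $\AC$. Conversely, $\AC$ and the first formula in
\eqref{two} imply the antecedent of the second, so Lemma~\ref{elim} applies.
\end{proof}

\begin{thm}\label{hier}\leavevmode
\begin{enumerate}
\item[(a)] For $0\leq n<\omega$ and $n\leq k\leq\omega$, the systems
$\PP+\TP(n,k)$ and $\Z_{n+1}$ have the same arithmetical theorems.
\item[(b)] For $1\leq k\leq\omega$, the systems $\PP+\TP(1,k)$ and $\Z_2+\DC$
have the same second-order theorems.
\end{enumerate}
\end{thm}
\begin{proof}[Proof of the lower bounds]
Let $\varphi(\tup z,x)$ be a formula of $\Z_{n+1}$ with $x$ of degree $<n$, and
let $K$ be as in Lemma~\ref{skolem}(a). For standard $\tup z$, the functional
$K\tup z$ is standard and has degree $\leq n$, so it may serve as a parameter.
\emph{Transfer} gives
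$(\forall x)[K\tup zx=0\leftrightarrow\varphi(\tup z,x)]$. Thus comprehension
holds for standard $\tup z$, and by \emph{Transfer} for all $\tup z$.

For $\DC$, let $n=1$ and assume $(\forall f)(\exists g)\varphi(\tup z,f,g)$
with $\tup z$ standard. Take $G$ from Lemma~\ref{skolem}(b). For standard $f$,
define $h0:=f$ and $h(i+1):=G\tup z(hi)$. Then $h$ is standard, has degree $1$,
and satisfies $(\fa i)\varphi(\tup z,hi,h(i+1))$. Now apply \emph{Transfer} to
$i$, and then to $f$ and $\tup z$.
\end{proof}
The upper bound for $n=0$ follows from Theorem~\ref{second}. The remaining
upper bounds are proved in the next section.

\subsection{A model of infinite terms}
Let $n\geq1$, and let $\theta$ be provable in $\PP+\TP(n,k)$ with $k$ finite.
If $\theta$ is arithmetical, we work in the set theory of
Theorem~\ref{sets}(b). If $n=1$ and $\theta$ is second-order, we work in that
of Theorem~\ref{sets}(a). In both cases it suffices to prove $\theta$ there. We
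do so using infinite terms and computability predicates, in the manner of Tait
(\cite{tait}).

\medskip

Take $\psi$ and $t$ from Lemma~\ref{elim}, and let $w$ be a closed term such
that $wYi$ is the $i$-th entry of $tY$. Fix derivations in $\epa$ of
\begin{equation}\label{twow}
(\forall x)(\exists y)\psi(x,y)\quad\text{and}\quad
\big[(\exists Y)(\forall i^0)\psi(wYi,Y(wYi))\big]\to\theta.
\end{equation}
Let $\Theta$ be a finite closed set of types containing $n\to k$ and the types
of all subterms in these derivations. Put $A_0:=\omega$ and, for $j<n$, let
$A_{j+1}$ consist of all functions from $A_j$ to $\omega$. Then $A_j$ is a set
for $j<n$, while $A_n$ may be a proper class.

\begin{defi}[Expressions]
The class $\cE$ of \emph{expressions}, all with types in $\Theta$, is the least
class which contains the constants of $\epa$ and zero constants $0^\rho$, is
closed under application, and is closed under the following rule. If $j\leq n$
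and $q$ is a function from a subset of $A_j$ to expressions of type $\sigma$,
then the \emph{table} $[q]$ is an expression of type $j\to\sigma$.

The class $\cE^+$ arises from $\cE$ by adding a symbol $\dot Y$ of type
$n\to k$ and closing under application only. An \emph{oracle} is a function $p$
such that $[p]$ is a table of type $n\to k$. The \emph{name} $\bar x$ of
$x\in A_j$ is the numeral for $x$ if $j=0$, and the table of
$z\mapsto\overline{x(z)}$ otherwise.
\end{defi}

Let $p$ be an oracle. For $e\in\cE^+$ of pure type $j\leq n$ and $x\in A_j$, we
define `$e$ has value $x$ at $p$', written $e\Downarrow x$, inductively. In all
rules but the last, the expression on the left has type $0$.
\begin{align*}
0^\rho\tup b&\Downarrow0,\\
Sa&\Downarrow l+1&&\text{if }a\Downarrow l,\\
\Pi ab\tup c&\Downarrow l&&\text{if }a\tup c\Downarrow l,\\
\Sigma abc\tup d&\Downarrow l&&\text{if }ac(bc)\tup d\Downarrow l,\\
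Rauv\tup b&\Downarrow l&&\text{if }a\Downarrow0\text{ and }u\tup b\Downarrow l,\\
Rauv\tup b&\Downarrow l&&\text{if }a\Downarrow i+1\text{ and }
 v(R\bar\imath uv)\bar\imath\,\tup b\Downarrow l,\\
[q]a\tup b&\Downarrow l&&\text{if }a\Downarrow x,\ x\in\dom q,\text{ and }
 q(x)\tup b\Downarrow l,\\
[q]a\tup b&\Downarrow0&&\text{if }a\Downarrow x\text{ and }x\notin\dom q,\\
\dot Ya\tup b&\Downarrow l&&\text{if }a\Downarrow x,\ x\in\dom p,\text{ and }
 p(x)\tup b\Downarrow l,\\
e^{j+1}&\Downarrow x&&\text{if }j<n\text{ and }e\bar z\Downarrow x(z)
 \text{ for all }z\in A_j.
\end{align*}
The rules for $\cE$ and $\Downarrow$ have set-many premises. By Collection,
both classes are therefore definable through well-founded derivations which are
sets, and both admit induction. Induction on derivations shows that values are
unique and persist when $p$ is enlarged. It also shows that a value at $p$ is
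preserved when $\dot Y$ is replaced by $[p]$. For expressions in $\cE$, the
oracle is irrelevant.

\medskip

We consider two settings, each with a class $\mathbb P$ of oracles. A property
holds \emph{densely} if every $p\in\mathbb P$ is included in some
$p'\in\mathbb P$ having that property.
\begin{enumerate}
\item[(A)] Expressions range over $\cE$, and $\mathbb P=\{\emptyset\}$.
\item[(B)] Expressions range over $\cE^+$, and $\mathbb P$ is a definable class
of oracles which contains $\emptyset$, is closed under unions of chains, and is
such that each $x\in A_n$ is densely in the domain.
\end{enumerate}
Choice is used only for the following observation.
\begin{quote}
$(\ast)$\ Given a definable family of properties, indexed by a set, each of
which holds densely and persists under enlargement, their conjunction holds
densely.
\end{quote}
Indeed, enumerate the index set, meet the properties one by one, and take
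unions at limits. The successive extensions are chosen by the global
well-ordering or, when all sets are countable, by dependent choice.

In either setting, let $e\sim e'$ at type $0$ mean that densely $e$ and $e'$
have a common value. Extend $\sim$ to all types in $\Theta$ as in \eqref{per}.

\begin{lem}\label{comp}
In both settings, every expression satisfies $e\sim e$. If $a\sim a'$ have pure
type $j\leq n$, then densely $a$ and $a'$ have a common value.
\end{lem}
\begin{proof}
We prove the following by induction on $j\leq n$.
\begin{enumerate}
\item[$(1)_j$] $\bar x\sim\bar x$ for all $x\in A_j$.
\item[$(2)_j$] If $a\sim a'$ have type $j$, then densely they have a common value.
\item[$(3)_j$] If $[q]$ has type $j\to\sigma$ and $q(x)\sim q(x)$ for all
$x\in\dom q$, then $[q]\sim[q]$.
\end{enumerate}
The claims $(1)_0$ and $(2)_0$ are immediate. To derive $(3)_j$ from $(2)_j$,
let $a\sim a'$ and $\tup b\sim\tup b'$. Enlarge a given oracle until $a$ and
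$a'$ have a common value $x$. If $x\notin\dom q$, then $[q]a\tup b$ and
$[q]a'\tup b'$ both have value $0$. Otherwise, enlarge further until
$q(x)\tup b$ and $q(x)\tup b'$ have a common value. Next, $(1)_{j+1}$ is a
special case of $(3)_j$. For $(2)_{j+1}$, we have $a\bar z\sim a'\bar z$ for
all $z\in A_j$ by $(1)_j$. By $(\ast)$, densely all these pairs have common
values at once, and these values form an element of $A_{j+1}$.

\medskip

We now prove $e\sim e$ by induction on $e\in\cE$. Application is trivial,
tables are covered by $(3)_j$, and $0^\rho,S,\Pi,\Sigma$ are immediate from the
rules. Given $u\sim u'$ and $v\sim v'$, induction on $i$ yields
$R\bar\imath uv\sim R\bar\imath u'v'$. If $a\sim a'$, then densely $a$ and $a'$
have a common value $i$. From then on, any value of $R\bar\imath uv\tup b$ is a
value of $Rauv\tup b$, and likewise with primes. Hence $R\sim R$.

In setting (B), it remains to show $\dot Y\sim\dot Y$. We argue as for $(3)_n$,
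but also enlarge the oracle $p$ until $x\in\dom p$. Since $p(x)\in\cE$, we
already know that $p(x)\sim p(x)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{hier}]
Let $\cM$ be the structure $\cE$, with equality of numbers interpreted by
$\sim$ from setting (A). As in the proof of Theorem~\ref{second}, reflexivity
implies that $\sim$ is the defined equality of $\cM$ at every type, and that
$\cM$ is extensional. The equations for the constants hold by the rules for
$\Downarrow$.

By Lemma~\ref{comp}, each $a\in\cE$ of pure type $j\leq n$ has a value $x$. We
claim that $a\sim\bar x$. This is clear for $j=0$. For $j>0$, any argument $b$
has a value $z$, and $b\sim\bar z$ by induction on $j$. Hence $ab\sim a\bar z$
and $\bar xb$ both have value $x(z)$, which proves the claim.

In particular, types $0$ and $1$ of $\cM$ are copies of $\omega$ and
$\omega^\omega$. So $\cM$ satisfies induction, both formulas in \eqref{twow}
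hold in $\cM$, and it suffices to show that $\cM\models\theta$.

\medskip

Let $\mathbb P$ consist of the oracles $p$ such that
$\cM\models\psi(\bar x,p(x))$ for all $x\in\dom p$. By the first formula in
\eqref{twow}, this class is as required in setting (B). By Lemma~\ref{comp} and
$(\ast)$, there is $p\in\mathbb P$ such that for every $i\in\omega$, the
expression $w\dot Y\bar\imath$ has a value $x_i\in\dom p$ at $p$.

Put $Y:=[p]$, which belongs to $\cE$. Then $wY\bar\imath$ has value $x_i$, so
in $\cM$ we have $wY\bar\imath=\bar x_i$ and $Y(wY\bar\imath)=p(x_i)$. Thus
$\cM\models(\forall i)\psi(wYi,Y(wYi))$, and the second formula in \eqref{twow}
gives $\cM\models\theta$.
\end{proof}

\begin{rem}[Weaker base theories]
The parameter-free theorem of \cite{bs} also holds for finite-type versions of
elementary and primitive recursive arithmetic, without external induction. If
we add $\TP(0,k)$ to those systems, the arithmetical theorems are exactly those
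of $\PA$. The upper bound is Theorem~\ref{second}. For the lower bound,
Lemma~\ref{skolem} with $n=0$ needs only bounded search. Quantifier-free
induction applied to $K$ gives arithmetical induction up to any standard number
and with standard parameters, and \emph{Transfer} removes both restrictions.
\end{rem}

\subsection{Transfer without Herbrandized choice}
By the proof of Theorem~\ref{choice}, $\HAC$ and $\TP$ together imply $\AC$. We
show that $\I$ and $\TP$ together add no internal theorems. Friedman obtained
such a result for first-order arithmetic in unpublished work (see
\cite[\S1]{bbs}). Hrbacek and Katz obtained one for $\ZF$, with
\emph{Idealization} restricted to standard parameters (\cite{hrka}).

\begin{thm}\label{nohac}
The system $\epast+\I+\TP$ is conservative over $\epa$.
\end{thm}
\begin{proof}
Let $M$ be a countable model of $\epa+\neg\theta$, and fix finitely many axioms
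of $\epast+\I+\TP$. It suffices to find a model of these axioms and
$\neg\theta$. Let $\Theta$ be a finite closed set containing all types
involved, and let $k$ bound their degrees.

\medskip

First of all, we add an enumeration of $M$ by forcing. The conditions are the
finite sequences, in the sense of $M$, of objects of type $k$, ordered by
extension. Let $G$ be the union of a filter which meets every dense class
definable in $M$ with parameters. By density, $G$ maps the numbers of $M$ onto
its objects of type $k$. Decoding yields enumerations $G_\sigma$ of all types
$\sigma\in\Theta$.

The structure $(M,G)$ satisfies induction for all formulas. Indeed, for each
formula $\Phi$ the relation `$p$ forces $\Phi(i)$' is definable in $M$. If $p$
forces $\Phi(0)$ and $(\forall i)[\Phi(i)\to\Phi(i+1)]$, then $p$ forces every
$\Phi(i)$, by induction in $M$.

\medskip

Secondly, let $N$ be the first-order part of $M$, expanded by finitely many
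relations: the graph of $G_0$, and the relations on indices which describe
equality, application, and the constants at the types in $\Theta$. Then $N$
satisfies full induction and defines a copy of $M$ restricted to $\Theta$.

For any fixed $r$, there is a proper $\Sigma_r$-elementary end extension $N^*$
of $N$ such that $N^*$ and the embedding are definable in $N$. This is the
usual application of the arithmetized completeness theorem (see
\cite[\S I.4]{hp}). Namely, by cut elimination and partial truth definitions,
$N$ regards as consistent the theory of its true $\Sigma_r$- and
$\Pi_r$-sentences with numerals, together with $c>\bar\imath$ for all $i$. We
take $r$ large enough for the finitely many formulas used below.

Let $M^*$ be the structure defined in $N^*$ in the same way as $M$ is defined
in $N$. Declare an object standard if it has an index in $N$. By elementarity,
$M^*$ satisfies $\neg\theta$, the internal axioms, the instances of
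\emph{Transfer}, and the closure axioms for `st'. Moreover, the graph of $G_0$
identifies the numbers of $M^*$ with $N^*$, and the standard ones with $N$. The
standard numbers thus form an initial segment. External induction holds because
$M^*$, together with `st', is definable in $N$.

\medskip

Finally, assume that $(\fa z)(\exists x)(\forall y^\sigma\in z)\varphi(x,y)$
holds in $M^*$, with arbitrary parameters, and consider
\begin{equation}\label{over}
(\exists x)(\forall j<i)\varphi(x,G_\sigma(j)).
\end{equation}
For $i\in N$, induction in $(M,G)$ provides a sequence $z$ in $M$ which lists
the $G_\sigma(j)$ for $j<i$. This $z$ is standard and has the same property in
$M^*$, so \eqref{over} holds. By elementarity, $N^*$ satisfies induction for
\eqref{over}. As $N$ is a proper cut, \eqref{over} also holds for some $i$
above $N$. The corresponding $x$ satisfies $(\fa y)\varphi(x,y)$, as required
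for $\I$.
\end{proof}

\begin{rem}[Remaining questions]
Corollary~\ref{class} settles conservativity for all $m$ and $k$, and
Theorems~\ref{choice} and~\ref{hier} give the exact strength whenever
$k\geq m$. We have not determined the exact strength for $k<m$. For $n\geq2$,
we also do not know a natural axiomatization of the $(n+1)$-th order theorems
of $\PP+\TP(n,\omega)$.
\end{rem}

\end{document}
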